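# Identifying and Estimating Nonparametric Social Effects without a Model of Link Formation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomly assigned peers decide which of their assigned links to keep, so the network that carries social effects is endogenous even in an experiment. This paper shows that a suitable assignment point-identifies the whole system of nonlinear best responses, with no model of those decisions. The assignment must contain stars of each size whose members cannot form other links, and influence within an isolated pair must be reciprocal. No functional form, excluded covariate, or completeness condition is needed. Without reciprocity, or with unrestricted outside links, no finite assignment guarantees identification even in a linear model. Neither random groups nor other triangle-free networks can replace the stars. We also construct a matching estimator with minimax optimal rates. With $n$ stars of each size, each kept whole with probability at least $p$, the response to one friend is estimable at rate $\sqrt{\log n/(np^2)}$ for regular bounded shocks, and is not uniformly estimable if $np^2$ is bounded. The response to $k\ge3$ friends is estimable at rate $n^{-1/(k+2)}$, as if their outcomes were exogenous.

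## 1 Introduction

A student's grades, a worker's output, and a firm's performance may all respond to the outcomes of their contacts. Most empirical work describes this with the linear-in-means model,

$$
y_i=\beta\sum_j \bar w_{ij}y_j+\delta\sum_j\bar w_{ij}x_j+\varepsilon_i, \tag{1.1}
$$

where $[\bar w_{ij}]$ is the row-normalized adjacency matrix, $x_j$ is an observed characteristic, and $\varepsilon_i$ includes the effect of $i$'s own characteristic. Friends' outcomes are determined jointly, which is the reflection problem of Manski (1993). Friends are also chosen, which invalidates the instruments of Bramoullé, Djebbari, and Fortin (2009). Random assignment of peers (Sacerdote, 2001) does not remove that choice, since people befriend some assigned peers and ignore others (Carrell, Sacerdote, and West, 2013).

Chan et al. (2026) propose using the assigned network as an instrument for the chosen one, without modeling link formation. Their argument requires (1.1) and a rank condition, and they leave weak instruments and the design of the assignment open. Linearity matters here, because the gains from regrouping or targeting people depend on how responses depart from it (Boucher et al., 2024). The underlying question is what randomization reveals when neither the responses nor link formation has a known form.

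We study this question in the model

$$
h_{d_i}\big(y_i;\,(y_j)_{j\sim i}\big)=\varepsilon_i, \tag{1.2}
$$

where $j\sim i$ ranges over the $d_i$ chosen friends of $i$, and the functions $h_1,h_2,\dots$ and the shock distribution are unknown. Whether a link is kept may depend on all shocks in the population. This allows homophily, strategic interaction, and joint determination of links and outcomes.

Theorem 1 identifies every $h_k$, and hence each agent's own peer effect. It requires that some agents be assigned to stars outside of which they cannot link, a restriction Chan et al. do not impose. It also requires reciprocal influence within isolated pairs. Theorem 2 shows that neither requirement can simply be dropped, whatever the assigned network. Theorems 3 and 4 give an estimator and matching lower bounds. They include a weak-instrument theory, in which the effective number of pairs is $np^2$ although at least about $np$ of them keep their link.

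Goldsmith-Pinkham and Imbens (2013), Johnsson and Moon (2021), Auerbach (2022), Jochmans (2023), and Chen (2026) treat endogenous links by restricting their formation, in linear or partially linear models. Tchuente (2026) identifies a nonparametric response to a given aggregate of peer outcomes under a completeness condition.

Several of our tools have precedents. Recovering the distribution of compliers by subtraction is due to Imbens and Rubin (1997), and the scalar shock follows Chernozhukov and Hansen (2005). Chernozhukov et al. (2021) identify simultaneous equations through the theorem of Brenier (1991). Kono (2024) combines that theorem with one-sided noncompliance, for a known shock distribution, and proves consistency of an estimator. Our identification step for pairs is a version of that argument. Kashaev and Lazzati (2025) use a recursion on the number of potential peers in a discrete choice model with a specified selection mechanism. To our knowledge, the identification of (1.2), the impossibility results, and the estimator and its rates are new.

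Section 2 fixes notation, Section 3 treats identification, Section 4 treats estimation, and Section 5 concludes. The paper is theoretical, and the proofs are in the appendices.

## 2 Preliminaries

The researcher assigns a network $\mathbf W_0$ on $N$ agents and observes the chosen network $\mathbf W$ and the outcomes $\mathbf y$. Networks are undirected and unweighted. A *formation rule* is any conditional distribution of $\mathbf W$ given $\mathbf W_0$ and the shock vector $\boldsymbol\varepsilon$. All probabilities are conditional on $\mathbf W_0$.

A *$k$-star* consists of a *hub* linked to $k$ *leaves*, with no other links. A 0-star is a *single* and a 1-star is a *pair*. An assigned star is *intact* if all its links belong to $\mathbf W$.

For measures $\mu,\nu$ of equal mass, let

$$
\mathcal T_q(\mu,\nu)=\Big(\min_\gamma\int|z-z'|^q\,d\gamma\Big)^{1/q},
$$

where $\gamma$ ranges over their couplings. The convex conjugate of $\Phi$ is $\Phi^*$. The positive constants $c$ and $C$ may change from line to line.

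## 3 Peer Effects Model and Identification

**Assumption 1 (Stable Responses).** Outcomes satisfy (1.2) with $h_0(y)=y$. Each $h_k(y_0;y_1,\dots,y_k)$ is Lipschitz and symmetric in the friends. For constants $0<a\le1\le A$, almost everywhere,

$$
a+\sum_{l=1}^k|\partial_lh_k|\le\partial_0h_k\le A .
$$

Thus $\varepsilon_i$ is the outcome $i$ would have alone, and $y_i-\varepsilon_i$ is her peer effect. The inequality generalizes $|\beta|<1$ and gives a unique equilibrium on every network (Lemma B.1). Effects may have either sign and may vary with the agent's own shock. As in Chan et al., assigned peers affect outcomes only through the chosen network.

**Assumption 2 (Reciprocity).** There is a function $\Phi$ with $\big(h_1(y_1;y_2),\,h_1(y_2;y_1)\big)=\nabla\Phi(y_1,y_2)$.

This says that an isolated pair plays a potential game (Monderer and Shapley, 1996). It holds when payoffs are $\varepsilon_iy_i-y_i^2/2+\phi(y_i,y_j)$ with any symmetric $\phi$, which includes nonlinear conformity. It also holds when agents respond linearly to the mean, a quantile, or the maximum of their friends' outcomes. It fails for $y_i=g(y_j)+\varepsilon_i$ with nonlinear $g$, a case covered by Proposition 1. It does not restrict $h_k$ for $k\ge2$.

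**Assumption 3 (Closed Random Stars).** For each $k=0,\dots,D$, some components of $\mathbf W_0$, called *test stars*, are $k$-stars whose members form no unassigned links. The shocks of their members are independent with an unknown distribution $F$.

Drawing these agents at random from a large population gives independence, provided shocks are fixed before assignment. Common shocks arising afterward are excluded. The links and shocks of all other agents are unrestricted.

If agents can only keep or drop assigned links, a sparse Erdős–Rényi assignment supplies order $N$ test stars of each size. If instead some agents have outside friends, and who they are is settled before assignment, the stars composed of the remaining agents qualify.

**Assumption 4 (Relevance).** $F$ has full support on $\mathbb R$. Each test star is intact with positive probability, conditional on almost every value of its members' shocks.

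We suppress observed characteristics. When they take finitely many values, $F$ is indexed by the agent's characteristic, and $h_k$ and $\Phi$ by those of the agents involved. Assumption 3 then requires test stars for each configuration, and the identification proof applies to each in turn.

**Theorem 1 (Identification).** *Under Assumptions 1–4, the distribution of $(\mathbf W,\mathbf y)$ determines $F$ and $h_1,\dots,h_D$.*

Equation (1.2) then reveals the shock of every agent with at most $D$ friends, inside or outside the test stars. If all degrees are at most $D$, this identifies the joint law of shocks and links, and everyone's outcome on any other network with such degrees. If $h_1$ determines the other responses, as in (1.1), singles and pairs suffice.

The proof peels off one star size at a time. In a star that has lost a link, all shocks can be computed from responses already identified. Subtracting their distribution from $F^{\otimes(k+1)}$ gives the shock distribution in intact stars, however these were selected. It remains to show that only one response function maps that distribution to the observed outcomes.

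Large stars, together with a stronger and observable relevance condition, can replace reciprocity.

**Proposition 1.** *Theorem 1 holds without Assumption 2 if the population is infinite, contains test stars of unbounded size, and has the following property. For all open intervals $I,J$ there is $c>0$ such that, for infinitely many $k$, with probability at least $c$ the hub of a test $k$-star has an outcome in $J$ and at least $ck$ linked leaves with outcomes in $I$.*

The next result shows what happens when the requirements of Theorem 1 are removed.

**Theorem 2 (Limits of Identification).** *Let $\mathbf W_0$ be any finite network, let $x_i\in\{-1,1\}$, and let the shocks be independent standard normal. In each case below, two different systems of responses generate the same distribution of $(\mathbf W,\mathbf y)$ under suitable formation rules. These rules give $\mathbf W=\mathbf W_0$ positive probability at every value of the shocks.*

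*(i) (Without reciprocity.) One system is (1.1) with $0<|\beta|<1$. The other replaces $\beta$ by $\beta s^{(x_i-x_j)/2}$ in the effect of $j$ on $i$, for any $1<s<1/|\beta|$. The rules form no unassigned links.*

*(ii) (With outside links.) There are at least two agents of each type. The systems are (1.1) with a common $|\beta|<1$ and any two values of $\delta$.*

*(iii) (Without stars.) For some $k\ge2$, no component of $\mathbf W_0$ is a $k$-star, and $\mathbf W_0$ is either triangle-free or a disjoint union of complete graphs. The systems satisfy Assumptions 1 and 2 and differ in $h_k$. The rules form no unassigned links.*

By (i), no finite assignment is guaranteed to reveal which of two types influences the other more.

The construction in (ii) can be applied separately to blocks of bounded size. It then keeps a fixed share of the assigned links within blocks as $N$ grows. A rank condition is therefore a restriction on link formation, and does not follow from overlap between the two networks.

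Part (iii) settles the design question for closed triangle-free or group assignments that include singles and pairs. Identification of $h_2,\dots,h_D$ is guaranteed if and only if stars of every size $2,\dots,D$ occur as components.

## 4 Estimation

Suppose one network contains $2n$ test singles and $n$ test $k$-stars for each $k=1,\dots,D$. Let $\widehat F$ be the empirical distribution of the singles' outcomes. Let $\mathcal L$ be the class of functions that are $2A$-Lipschitz in the maximum norm.

For pairs, group the singles into $n$ artificial pairs by a fixed rule and proceed as follows.

1. Match each pair that dropped its link to a distinct artificial pair, minimizing the total squared distance between outcome vectors.
2. Match the intact pairs to the remaining artificial pairs by the same criterion. Impute the shocks of each intact pair as the outcomes of its match.
3. Obtain $\widehat h_1\in\mathcal L$ by least squares regression of the first member's imputed shock on the pair's outcomes, using the intact pairs.

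The first two steps are assignment problems and have no tuning parameter. For larger stars, set

$$
r_2=n^{-1/4}(\log n)^{3/4},\qquad r_k=n^{-1/(k+2)}\quad(k\ge3),
$$

and take $k=2,\dots,D$ in order.

1. Use $h_0,\widehat h_1,\dots,\widehat h_{k-1}$ to impute the shocks of all leaves, and of the hubs of stars that are not intact.
2. Partition $\mathbb R^k$ into cubes of side $r_k$, with an independent uniform shift of the grid. Sort the stars into cubes by their imputed leaf shocks.
3. In each cube, choose shocks for the intact hubs to minimize the $\mathcal T_1$ distance between $\widehat F$ and the empirical law of all imputed hub shocks in the cube. Assign these values in the order of the hubs' outcomes.
4. Obtain $\widehat h_k\in\mathcal L$ by least absolute deviations regression of imputed hub shocks on outcomes, using the intact stars.

The rates require a quantitative version of Assumption 4.

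**Assumption 5 (Retention).** Conditional on all shocks and on the links in the other test stars, each test star is intact with probability at least $p$.

The retention probability need not be smooth, common across stars, or convergent as $n$ grows. No weak dependence condition is imposed on links.

Let $Q_k$ be the law of the equilibrium outcomes on a $k$-star with independent shocks from $F$. Let $P_k$ be its marginal law for one leaf and the hub.

**Assumption 6 (Tails and Coverage).** (i) $F$ is the law of $\varphi(\xi)$, where $\varphi$ is $M$-Lipschitz and $|\varphi(0)|\le M$. Either $\xi$ is uniform on $[0,1]$ and $\ell_n=\sqrt{\log n}$, or $\xi$ is standard normal and $\ell_n=\log n$. (ii) For $2\le k\le D$, $P_k\ll Q_1$ and $\int(dP_k/dQ_1)^2dQ_1\le M$.

Part (ii) ensures that pairs are informative about the situations leaves face, and is empty when $D=1$. It holds in (1.1) with $\delta=0$, standard normal shocks, and $\beta^2\le1/2$. In coordinates where $Q_1$ is standard normal, $P_k$ then has variances $1$ and $1+\beta^2t$ and covariance $-\beta t$, with $t=1-1/k$. Its covariance matrix is thus below $2I$.

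**Theorem 3 (Rates).** *Let Assumptions 1–3, 5, and 6 hold. The following bounds are uniform over responses, shock distributions, and formation rules, given $a,A,M,D$.*

*(i) If $np\to\infty$, then*

$$
\|\widehat h_1-h_1\|_{L^2(Q_1)}=O_P\Big(\frac{\ell_n}{p\sqrt n}\Big).
$$

*The root mean squared error of the imputed individual peer effects in intact pairs obeys the same bound.*

*(ii) If $p$ is fixed, then $\|\widehat h_k-h_k\|_{L^1(Q_k)}=O_P(r_k)$ for $2\le k\le D$.*

For fixed $p$, the bivariate function $h_1$ is therefore estimated at the parametric rate up to a logarithm. For $k\ge3$, $r_k$ is the optimal rate for Lipschitz regression on $k$ exogenous variables (Stone, 1982).

### 4.1 Precision and Weak Instruments

**Theorem 4 (Lower Bounds).** *Let $a\le1/2$, $A\ge2$, $M\ge2$, and $p\le1/8$. There is $c>0$, independent of $n$ and $p$, such that the following hold. Infima are over all estimators, and suprema are over the models of Theorem 3.*

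*(i) For $D=1$, uniform $\xi$, and $m=\max\{np^2,2\}$,*

$$
\inf_{\widetilde h}\sup\Pr\Big(\|\widetilde h-h_1\|_{L^2(Q_1)}\ge c\sqrt{\log m/m}\Big)\ge\tfrac18 .
$$

*(ii) For normal $\xi$ and $2\le k\le D$,*

$$
\inf_{\widetilde h}\sup\Pr\Big(\|\widetilde h-h_k\|_{L^1(Q_k)}\ge c\,n^{-1/(k+2)}\Big)\ge\tfrac18 .
$$

Suppose $\xi$ is uniform and $p\ge n^{-\gamma}$ for some $\gamma<1/2$. The minimax rate for $h_1$ is then exactly $\sqrt{\log n/(np^2)}$, including the logarithm. If $np^2$ is bounded, no estimator is uniformly consistent, even though the number of intact pairs may diverge. The rate $r_k$ is optimal for $k\ge3$, and optimal up to a logarithm for $k=2$.

### 4.2 Exact Tests

At the true responses, the residuals (1.2) of the agents in test stars are independent and identically distributed. Permuting them gives an exact test of any hypothesized system, using any statistic of these residuals and $\mathbf W_0$. Its validity does not depend on $p$ or on the formation rule.

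## 5 Conclusion

Random assignment can identify a nonparametric network game without a model of link choice. Singles reveal the shock distribution, pairs resolve the reflection problem, and stars reveal how several friends' outcomes combine. With three or more friends and fixed $p$, endogeneity does not slow the rate of estimation.

Some questions remain. The results rely on one scalar shock per agent. They identify outcomes on counterfactual networks, but not how links would form under a new assignment. When every agent may form outside links, Theorem 2 shows that some restriction on formation is unavoidable, and the weakest useful one is unknown.

## Appendix A: Proofs of Main Results

For a network $G$, let $H_G(\mathbf y)$ stack the left sides of (1.2). Primes denote a second system of responses, and $R_G=H'_G\circ H_G^{-1}$.

### Proof of Theorem 1

Suppose two models give the same distribution of the data. Singles show that $F=F'$. Assume $h_j=h_j'$ for $j<k$, and fix a test $k$-star. Let $\boldsymbol\varepsilon$ and $\boldsymbol\varepsilon'$ be its residuals under the two systems, computed from the same data. Both have law $F^{\otimes(k+1)}$.

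If the star is not intact, all its degrees are below $k$, so $\boldsymbol\varepsilon'=\boldsymbol\varepsilon$. Otherwise $\boldsymbol\varepsilon'=R(\boldsymbol\varepsilon)$, where $R$ is the map $R_G$ of the full star. It suffices to find a measurable $u$ with

$$
u(R(z))>u(z)\quad\text{whenever }R(z)\ne z. \tag{A.1}
$$

Indeed, $\arctan u(\boldsymbol\varepsilon')-\arctan u(\boldsymbol\varepsilon)$ is then nonnegative with mean zero, so $\boldsymbol\varepsilon'=\boldsymbol\varepsilon$ almost surely. By Assumption 4, $R$ is the identity $F^{\otimes(k+1)}$-almost everywhere. By continuity and full support it is the identity everywhere. Hence $h_k=h_k'$.

*The case $k=1$.* The Hessians of $\Phi$ and $\Phi'$ are symmetric and diagonally dominant, with eigenvalues in $[a,2A]$. Take $u=\Phi^*-\Phi'^*$. If $z=\nabla\Phi(y)$ and $z'=\nabla\Phi'(y)=R(z)$, then

$$
\Phi^*(z')-\Phi^*(z)\ge y\cdot(z'-z)+\frac{|z'-z|^2}{4A},\qquad
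\Phi'^*(z)-\Phi'^*(z')\ge y\cdot(z-z').
$$

Adding these gives (A.1).

*The case $k\ge2$.* Write $z=(e,\mathbf v)$ for the hub and leaf shocks. The leaves obey the same equation in both systems. By Lemma B.1, $R(e,\mathbf v)=(T_{\mathbf v}(e),\mathbf v)$, where $T_{\mathbf v}=\psi'(\cdot,\mathbf v)\circ\psi(\cdot,\mathbf v)^{-1}$ is continuous and strictly increasing. Take

$$
u(e,\mathbf v)=\int_0^e\big(T_{\mathbf v}(t)-t\big)\,dt .
$$

If $e<t<T_{\mathbf v}(e)$, then $T_{\mathbf v}(t)>T_{\mathbf v}(e)>t$. If $T_{\mathbf v}(e)<t<e$, then $T_{\mathbf v}(t)<t$. Either way (A.1) holds. ∎

### Proof of Proposition 1

Only the case $k=1$ above used Assumption 2. Suppose $h_1\ne h_1'$. After exchanging the systems if necessary, there are open intervals $I,J$ and a number $z$ with $h_1<z<h_1'$ on $I\times J$.

Let the hub's outcome lie in $J$. Both functions increase in their first argument, so each leaf with $\varepsilon'\le z$ also has $\varepsilon\le z$. Each linked leaf with an outcome in $I$ has $\varepsilon<z<\varepsilon'$. The two counts of leaves with residual at most $z$ therefore differ by at least $ck$ with probability at least $c$, for infinitely many $k$. Both counts are Binomial$(k,F(z))$, which contradicts the law of large numbers. ∎

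### Proof of Theorem 2

Let $f$ be the standard normal density on $\mathbb R^N$. Suppose there are networks $G_1,\dots,G_m$ and positive functions $f_r$ with

$$
\sum_r f_r\le f,\qquad \sum_r(R_{G_r})_\#f_r=\sum_rf_r, \tag{A.2}
$$

where $\#$ denotes the pushforward density. Choose $G_r$ with probability $f_r(\boldsymbol\varepsilon)/f(\boldsymbol\varepsilon)$, and otherwise choose the empty network, on which $R$ is the identity.

Then $\boldsymbol\varepsilon'=R_{\mathbf W}(\boldsymbol\varepsilon)$ has density $f$. The same data are thus generated by the second system, with shocks $\boldsymbol\varepsilon'$ and the conditional law of $\mathbf W$ given $\boldsymbol\varepsilon'$ as formation rule. Both rules give each $G_r$ positive probability everywhere.

One way to obtain (A.2) is from a *cycle*: maps $R_{G_r}$ that preserve Lebesgue measure, move points a bounded distance, and satisfy $R_{G_m}\circ\dots\circ R_{G_1}=\mathrm{id}$. Take $f_1(z)=\eta e^{-|z|^2}$ and $f_{r+1}=f_r\circ R_{G_r}^{-1}$, with $\eta$ small.

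*(i)* Identify $G$ with its adjacency matrix. Put $\Lambda=\operatorname{diag}(\max\{d_i,1\})$, $K=\Lambda-\beta G$, $S=\operatorname{diag}(s^{x_i/2})$, and $c_G=\delta\Lambda^{-1}G\mathbf x$. Then

$$
R_G(z)+c_G=B_G(z+c_G),\qquad B_G=\Lambda^{-1}SKS^{-1}K^{-1}\Lambda .
$$

We show that $B_G$ is similar to an orthogonal matrix. Split $G=G_w+G_b$ into links within and between types, and let $\Lambda_b$ be the degree matrix of $G_b$. The matrix $K_0=\Lambda-\beta G_w$ is positive definite, commutes with $S$, and satisfies $K_0\succeq\Lambda_b\succeq\pm G_b$. Hence $Z=\beta K_0^{-1/2}G_bK_0^{-1/2}$ has norm at most $|\beta|$, and $B_G$ is similar to $S(I-Z)S^{-1}(I-Z)^{-1}$.

The diagonal blocks of $Z$ by type vanish. A singular value decomposition of its off-diagonal block splits the last matrix into an identity block and blocks

$$
\begin{pmatrix}1&-st\\-t/s&1\end{pmatrix}\begin{pmatrix}1&-t\\-t&1\end{pmatrix}^{-1},\qquad 0<t\le|\beta| .
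$$

Each has determinant one and trace $[2-(s+1/s)t^2]/(1-t^2)$. The trace lies in $(-2,2)$, because $s+1/s>2$ and $(s+1/s+2)t^2\le4s\beta^2<4$. Each block is therefore similar to a rotation.

So $B_G$ preserves volume and a positive definite quadratic form $q_G$, which we scale to dominate $|\cdot|^2$. The functions $f_G(z)=\eta\exp\{-q_G(z+c_G)\}$, for $G\subseteq\mathbf W_0$ and small $\eta$, satisfy (A.2).

*(ii)* Here $R_G$ is translation by $(\delta-\delta')t_G$, where $t_G=\Lambda^{-1}G\mathbf x$ is rational. For a network with the single link $ij$, $t_G=x_j\mathbf e_i+x_i\mathbf e_j$.

These vectors positively span $\mathbb R^N$. To see this, suppose $\lambda\cdot t_G\ge0$ for all of them. For distinct $i,j$ of type $1$ and distinct $i',j'$ of type $-1$, we have $\lambda_{i'}\ge\lambda_i$, $\lambda_{j'}\ge\lambda_j$, and

$$
0\le\lambda_i+\lambda_j\le\lambda_{i'}+\lambda_{j'}\le0 .
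$$

Equality holds throughout. All coordinates of $\lambda$ are therefore equal, and so $\lambda=0$.

It follows that $-t_{\mathbf W_0}$ is a nonnegative rational combination of single-link vectors. Clearing denominators gives a cycle containing $\mathbf W_0$.

*(iii)* Let $h_j(y_0;\cdot)=y_0-j$ for all $j$. Call an agent *active* in $G$ if she has type $1$ and exactly $k$ friends, all of type $-1$. The second system adds $(2k)^{-1}\sin(\omega\sum_{l\ge1}y_l)$ to $h_k$ for active agents. Then $R_G$ changes only active coordinates $v$, and by the amount

$$
\frac1{2k}\sin\Big(\omega\sum_{j\sim v}\big(z_j+d_j(G)\big)\Big). \tag{A.3}
$$

These maps shift type $1$ coordinates by bounded functions of type $-1$ coordinates. They commute and preserve Lebesgue measure.

Let $v$ be active in $\mathbf W_0$. Her component is not a star, so one of her friends has another assigned link. Consider the $k$-star at $v$, alone or with that link added. In both networks $v$ is the only active agent.

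If $\mathbf W_0$ is triangle-free, her friends' degrees sum to $k$ and $k+1$ in the two networks, and we take $\omega=\pi$. If it is a union of complete graphs, they sum to $k$ and $k+2$, compared with $k^2$ in $\mathbf W_0$, and we take $\omega=\pi/2$. In either case one of the two networks, $G_v$, makes (A.3) the negative of its value under $\mathbf W_0$. Hence $\mathbf W_0$ and the networks $G_v$ form a cycle. ∎

### Proof of Theorem 3

Fix a star size and index its test stars by $i=1,\dots,n$. Let $J$ be the set of intact stars, and write $\Delta_k=\widehat h_k-h_k$.

Let $p_i\ge p$ be the probability that $i\in J$, given all shocks and $J\cap\{1,\dots,i-1\}$. Keep each $i\in J$ with probability $p/p_i$, using auxiliary randomness. The resulting set $T\subseteq J$ includes each star independently with probability $p$, independently of all shocks. It is used only in the proof. With $\tau=|T|/n$, we have $\tau/p\to1$ in probability.

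**Part (i).** Give every pair mass $1/n$. Let $\nu$ and $\rho$ be the measures of the shocks of intact and broken pairs, and let $\mu=\nu+\rho$. Write the measure of the artificial pairs as $\widehat\nu+\widehat\rho$, where $\widehat\rho$ is the part used in the first matching. Let $\mu_T$ be the empirical probability law of the shocks in $T$. By Lemma B.3,

$$
w_1:=\mathcal T_2(\mu,\widehat\nu+\widehat\rho)=O_P(\ell_n/\sqrt n),\qquad
w_2:=\mathcal T_2(\mu_T,\mu)=O_P(\ell_n/\sqrt{np}).
$$

Outcomes equal shocks in broken pairs. An optimal matching for $w_1$ thus restricts to a feasible first matching, so $\mathcal T_2(\rho,\widehat\rho)\le w_1$. Consequently $\mathcal T_2(\nu+\rho,\widehat\nu+\rho)\le2w_1$.

Put $\widetilde\nu=\nu-\tau\mu_T+\tau\mu$. Then $\mathcal T_2(\nu,\widetilde\nu)\le\sqrt\tau w_2$. Also $\widetilde\nu\ge\tau\rho$, so $\widetilde\nu\ge(\tau/2)(\widetilde\nu+\rho)$. Lemma B.2 gives

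$$
\mathcal T_2(\nu,\widehat\nu)\le\sqrt\tau w_2+\sqrt{8/\tau}\,\big(2w_1+\sqrt\tau w_2\big)=O_P(\ell_n/\sqrt{np}). \tag{A.4}
$$

We next use a standard stability argument for transport maps (Hütter and Rigollet, 2021; Manole et al., 2024). The function $V(y,z)=\Phi(y)+\Phi^*(z)-y\cdot z$ satisfies

$$
\frac{|z-\nabla\Phi(y)|^2}{4A}\le V(y,z)\le\frac{|z-\nabla\Phi(y)|^2}{2a}.
$$

The second matching minimizes $\sum_JV(\mathbf y_i,\widehat{\boldsymbol\varepsilon}_i)$, since only the inner products depend on the matching. Comparing it with an optimal matching of $\nu$ to $\widehat\nu$ gives

$$
\frac1n\sum_{i\in J}|\widehat{\boldsymbol\varepsilon}_i-\boldsymbol\varepsilon_i|^2\le\frac{2A}{a}\,\mathcal T_2^2(\nu,\widehat\nu). \tag{A.5}
$$

As $|J|\ge\tau n$, this proves the claim about individual effects.

Since $h_1\in\mathcal L$, least squares gives $\sum_J\Delta_1(\mathbf y_i)^2\le4\sum_J|\widehat{\boldsymbol\varepsilon}_i-\boldsymbol\varepsilon_i|^2$. The function $\Delta_1\circ(\nabla\Phi)^{-1}$ is $C$-Lipschitz, so

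$$
\|\Delta_1\|_{L^2(Q_1)}\le\Big(\frac1{|T|}\sum_{i\in T}\Delta_1(\mathbf y_i)^2\Big)^{1/2}+C\,\mathcal T_2(\mu_T,F^{\otimes2}).
$$

Part (i) follows from (A.4), (A.5), and Lemma B.3.

**Part (ii).** We use induction on $k$. Put $b=r_k$, and let $(e_i,\mathbf v_i)$ be the hub and leaf shocks of star $i$.

*Step 1: errors inherited from smaller stars.* For each fixed set $S$ of leaves, consider the outcomes of the hub and of $S$ if exactly those links were kept. They are independent across stars with law $Q_{|S|}$. Bound the imputation error under the realized $S$ by the sum over all possible $S$.

For any $C$-Lipschitz function, even one depending on the data, the sample and population means differ by at most $C\mathcal T_1$. Lemma B.3, Assumption 6(ii), Cauchy–Schwarz, and the induction hypothesis give

$$
E_1:=\frac1n\sum_i|\widehat{\mathbf v}_i-\mathbf v_i|_1\le C\|\Delta_1\|_{L^2(Q_1)}+O_P(n^{-1/2}\log n)=O_P(n^{-1/2}\log n),
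$$

$$
E_2:=\frac1n\sum_{i\notin J}|\widehat e_i-e_i|\le C\sum_{1\le j<k}\|\Delta_j\|_{L^1(Q_j)}+O_P(n^{-1/k}\log n)=O_P(b).
$$

*Step 2: hub shocks within cubes.* For a cube $B$ with center $\mathbf z_B$, let $I_B=\{i:\widehat{\mathbf v}_i\in B\}$ and $I_B^0=\{i:\mathbf v_i\in B\}$. Define

$$
\Gamma(I)=\int\Big|\sum_{i\in I}\big(1\{e_i\le t\}-F(t)\big)\Big|\,dt .
$$

Hub shocks are independent of leaf shocks and of the grid, and $\int\sqrt{F(1-F)}\le C$. Therefore

$$
\mathbb E\sum_B\Gamma(I_B^0)\le C\,\mathbb E\sum_B|I_B^0|^{1/2}\le C(n/b^k)^{1/2}\le Cnb .
$$

The middle inequality is Cauchy–Schwarz with weights $(1+|\mathbf z_B|)^{k+1}$, whose reciprocals sum to at most $Cb^{-k}$.

Given the data, the random grid separates $\mathbf v_i$ from $\widehat{\mathbf v}_i$ with probability at most $|\widehat{\mathbf v}_i-\mathbf v_i|_1/b$. Moving star $i$ between cubes changes the sum of the $\Gamma$ terms by at most $2(|e_i|+\mathbb E|e_1|)$. Since $\max_i|e_i|=O_P(\sqrt{\log n})$,

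$$
\frac1n\sum_B\Gamma(I_B)=O_P\big(b+n^{-1/2}(\log n)^{3/2}/b\big)=O_P(b).
$$

*Step 3: imputed shocks of intact hubs.* Let $\nu_B$ and $\widehat\nu_B$ be the counting measures of the true and imputed hub shocks in $I_B\cap J$. On the line, $\mathcal T_1$ is the $L^1$ distance between distribution functions, so a common summand cancels exactly. The true shocks are feasible in the estimator's minimization. Hence

$$
\mathcal T_1(\widehat\nu_B,\nu_B)\le2\Big(\Gamma(I_B)+|I_B|\,\mathcal T_1(\widehat F,F)+\sum_{i\in I_B\setminus J}|\widehat e_i-e_i|\Big).
$$

By Steps 1 and 2, these terms sum to $O_P(nb)$.

For $i\in I_B\cap J$, Lemma B.1 gives $e_i=\psi(y_{0i},\mathbf v_i)$, where $y_{0i}$ is the hub's outcome. Put $e_i^*=\psi(y_{0i},\mathbf z_B)$. Then $|e_i^*-e_i|\le C(b+|\widehat{\mathbf v}_i-\mathbf v_i|_1)$. Within a cube, both $e_i^*$ and $\widehat e_i$ are ordered like $y_{0i}$, and ordered matching is optimal on the line. Thus

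$$
\sum_{i\in J}|\widehat e_i-e_i|\le\sum_B\mathcal T_1(\widehat\nu_B,\nu_B)+2\sum_{i\in J}|e_i^*-e_i|=O_P(nb).
$$

*Step 4: the fitted function.* Since $h_k\in\mathcal L$, we have $\sum_J|\Delta_k(\mathbf y_i)|\le2\sum_J|\widehat e_i-e_i|$. The outcomes of the stars in $T$ are independent draws from $Q_k$. Lemma B.3 gives

$$
\|\Delta_k\|_{L^1(Q_k)}\le\frac1{|T|}\sum_{i\in T}|\Delta_k(\mathbf y_i)|+O_P\big(n^{-1/(k+1)}\log n\big)=O_P(b).\qquad∎
$$

### Proof of Theorem 4

In both constructions the test stars are independent, and the data on other agents have a fixed law.

**Part (i).** Let $F$ be uniform on $[0,1]$. The $C^2$ cubic splines supported in $[0,1]$ with knots at multiples of $1/8$ form a space of dimension five. Choose a nonzero such spline $\theta$ that is orthogonal to all cubic polynomials.

Put $\eta=\kappa/\sqrt m$ and $L=\lfloor\frac12\log_8m\rfloor$, where $\kappa$ is a small constant. For each $j=0,\dots,L$, partition $[0,\frac12]\times[\frac12,1]$ into squares of side $8^{-j}/2$. For a square $B$ with side $s_B$ and lower corner $z$, set

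$$
\phi_B(e)=\eta s_B\,\theta\Big(\frac{e_1-z_1}{s_B}\Big)\theta\Big(\frac{e_2-z_2}{s_B}\Big).
$$

The gradients of these functions are orthogonal in $L^2$. For nested squares, the Laplacian of the coarser function is a polynomial of degree at most three in each variable on the finer square, so integration by parts gives zero. Other squares have disjoint interiors.

For signs $\sigma=(\sigma_B)$, define

$$
\Psi_\sigma(e)=\tfrac12|e|^2+\sum_B\sigma_B\big[\phi_B(e_1,e_2)+\phi_B(e_2,e_1)\big].
$$

We have $\|\nabla^2\Psi_\sigma-I\|\le C\eta8^L\le1/10$ for small $\kappa$. Hence $\Phi_\sigma=\Psi_\sigma^*$ and $h^\sigma=\partial\Phi_\sigma/\partial y_1$ satisfy Assumptions 1 and 2. The bijection $\nabla\Psi_\sigma$ is the identity outside the unit square, so it maps that square onto itself.

Let a pair keep its link with probability $2p\det\nabla^2\Psi_\sigma(\boldsymbol\varepsilon)\in[p,\frac12]$. By a change of variables, a pair is intact with probability $2p$ and its outcomes are then uniform, for every $\sigma$. Outcomes of broken pairs have subprobability density $1-2p\det\nabla^2\Psi_\sigma\ge\frac12$.

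Changing $\sigma_B$ alters this density by at most $Cp\eta/s_B$ on a set of area $2s_B^2$. The Kullback–Leibler divergence between the two samples is therefore at most $Cnp^2\eta^2\le C\kappa^2$.

With norms taken in $L^2([0,1]^2)$, symmetry, the Hessian bounds, and orthogonality give

$$
\|h^\sigma-h^{\sigma'}\|^2=\tfrac12\|\nabla\Phi_\sigma-\nabla\Phi_{\sigma'}\|^2\ge c\|\nabla\Psi_\sigma-\nabla\Psi_{\sigma'}\|^2\ge c\eta^2\sum_Bs_B^2\,1\{\sigma_B\ne\sigma_B'\}.
$$

Each $Q_1$ has density at least $1/2$ on the unit square, and $\sum_Bs_B^2=(L+1)/4\ge c\log m$. Given an estimator, let $\widehat\sigma$ index the nearest $h^\sigma$. This at most doubles its $L^2([0,1]^2)$ error. Lemma B.4 with weights $s_B^2$ proves (i).

**Part (ii).** Let $F$ be standard normal and keep all links. Set $h_j=y_0$ for $j\ne k$, and $h_k=y_0-g_\sigma(y_1,\dots,y_k)$.

To define $g_\sigma$, partition $U=\prod_{l=1}^k[2l,2l+1]$ into cubes of side $s=1/\lceil n^{1/(k+2)}\rceil$. On cube $B$, let $g_\sigma$ equal $\sigma_B\kappa s$ times a fixed smooth bump rescaled to $B$. Extend it by symmetry, and by zero elsewhere. For small $\kappa$ all assumptions hold. In particular, the integral in Assumption 6(ii) is at most $\exp\|g_\sigma\|_\infty^2$.

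Changing one sign gives divergence at most $Cn\kappa^2s^{k+2}\le C\kappa^2$. It changes $h_k$ by $c\kappa s^{k+1}$ in $L^1([0,1]\times U)$, where every $Q_k$ has density bounded below. There are $s^{-k}$ disjoint cubes, so Lemma B.4 applies as before and gives error at least $cs$. ∎

## Appendix B: Auxiliary Results

**Lemma B.1 (Equilibrium).** *Under Assumption 1, $H_G$ is a Lipschitz bijection whose inverse is $1/a$-Lipschitz in the maximum norm. In an intact star, the hub's shock equals $\psi(y_0,\mathbf v)$, where $y_0$ is her outcome and $\mathbf v$ collects the leaf shocks. The function $\psi$ is Lipschitz, increases in $y_0$ with slope at least $a$, and is $A/a$-Lipschitz in $\mathbf v$.*

*Proof.* The map $\mathbf y\mapsto\mathbf y-(H_G(\mathbf y)-\boldsymbol\varepsilon)/A$ is a contraction in the maximum norm with modulus $1-a/A$. This gives the first claim.

By mollification, every increment of $h_k$ is a linear combination of the increments of its arguments, with coefficients obeying the inequalities in Assumption 1. The solution $\lambda(y_0,v)$ of $h_1(\lambda;y_0)=v$ is therefore $1$-Lipschitz in $y_0$ and $1/a$-Lipschitz in $v$. The same inequalities give the remaining claims for

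$$
\psi(y_0,\mathbf v)=h_k\big(y_0;\lambda(y_0,v_1),\dots,\lambda(y_0,v_k)\big).\qquad∎
$$

Unlike $\mathcal T_1$, the distance $\mathcal T_2$ can grow when a common measure is subtracted. The next lemma bounds that growth.

**Lemma B.2 (Subtracting a Common Measure).** *Let $\nu,\nu',\rho$ be finitely supported nonnegative measures, with $\nu$ and $\nu'$ of equal mass. If $\nu\ge\alpha(\nu+\rho)$ for some $\alpha\in(0,1]$, then*

$$
\mathcal T_2^2(\nu,\nu')\le\frac4\alpha\,\mathcal T_2^2(\nu+\rho,\nu'+\rho).
$$

*Proof.* Let $K$ be the transition kernel of an optimal coupling from $\nu'+\rho$ to $\nu+\rho$, and let $\mathcal C$ be its cost. Start with mass $\nu'$ and move it repeatedly by $K$. On each arrival at $z$, stop with probability $s(z)=\nu(z)/(\nu+\rho)(z)\ge\alpha$.

The mass making step $t$ is $m_t$, where $m_1=\nu'$ and $m_{t+1}=(1-s)(m_tK)$. Since $\nu'+(1-s)\big((\nu'+\rho)K\big)=\nu'+\rho$, induction on partial sums gives $\sum_tm_t\le\nu'+\rho$. The stopped mass is therefore at most $s\cdot(\nu+\rho)=\nu$. All mass stops eventually, so the stopped mass equals $\nu$. The endpoints of the paths thus couple $\nu'$ with $\nu$.

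Let $\xi_t$ be the length of step $t$, set to zero after stopping, and integrate over paths. Then $\sum_t\int\xi_t^2\le\mathcal C$. Given the first $t$ steps, step $t+r$ occurs with probability at most $(1-\alpha)^r$. With $q=\sqrt{1-\alpha}$, Cauchy–Schwarz gives $\sum_t\int\xi_t\xi_{t+r}\le q^r\mathcal C$. Hence

$$
\mathcal T_2^2(\nu,\nu')\le\int\Big(\sum_t\xi_t\Big)^2\le\frac{1+q}{1-q}\,\mathcal C\le\frac{4\mathcal C}\alpha .\qquad∎
$$

**Lemma B.3 (Known Empirical Rates).** *Let $\mu_m$ be the empirical law of $m\ge2$ independent draws from $\mu$.*

*(i) If $\mu$ is uniform on $[0,1]^2$, then $\mathbb E\mathcal T_2^2(\mu_m,\mu)\le C\log m/m$ (Ajtai, Komlós, and Tusnády, 1984; Ambrosio, Stra, and Trevisan, 2019).*

*(ii) If $\mu$ is standard normal on $\mathbb R^2$, then $\mathbb E\mathcal T_2^2(\mu_m,\mu)\le C(\log m)^2/m$ (Ledoux, 2019).*

*(iii) If $\mu$ is a law on $\mathbb R^d$ with bounded third moment, then $\mathbb E\mathcal T_1(\mu_m,\mu)$ is at most $Cm^{-1/2}$ for $d=1$ and $Cm^{-1/d}\log m$ for $d\ge2$ (Fournier and Guillin, 2015, Theorem 1).*

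Parts (i) and (ii) pass to Lipschitz images, and hence to $F^{\otimes2}$ under Assumption 6.

**Lemma B.4 (Assouad; see Tsybakov, 2009).** *Let the laws $P_\sigma$ be indexed by sign vectors. Suppose changing one sign gives Kullback–Leibler divergence at most $1/2$. For any weights $w_B>0$ and any estimator $\widehat\sigma$, some $\sigma$ satisfies*

$$
P_\sigma\Big(\sum_Bw_B1\{\widehat\sigma_B\ne\sigma_B\}\ge\tfrac18\sum_Bw_B\Big)\ge\tfrac18 .
$$

*Proof.* By Pinsker's inequality, neighboring laws are within $1/2$ in total variation. Under a uniform prior, each sign is therefore wrong with probability at least $1/4$. The weighted error has mean at least $\frac14\sum w_B$ and never exceeds $\sum w_B$, which gives the claim. ∎
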